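\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Classical generators in families]{Classical generators of derived categories\\ in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
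\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We prove that being a classical generator of the derived category of a
smooth projective curve is a closed condition in families, which answers a
question of Pirozhkov. We also determine, for every Harder--Narasimhan type,
whether none, some or all of the bundles of that type are classical
generators. On a fixed variety of any dimension, classical generation is
preserved by specialisation, but already on a ruled surface it need not be a
closed condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

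Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed
field. There are two senses in which an object $E$ may generate the bounded
derived category $D^b(C)$ of coherent sheaves. It is a \emph{weak generator}
if there is no non-zero $N$ in $D^b(C)$ with
\begin{equation}\label{eq:perp}
  \RHom(E,N)=0,
\end{equation}
and it is a \emph{classical generator} if every object can be built from $E$
by finitely many shifts, cones and passages to direct summands \cite{BV}. The
second condition is the stronger one. It identifies $D^b(C)$ with the category
of perfect modules over $\RHom(E,E)$, and it underlies the work of Orlov
\cite{Or} and of Ballard, Favero and Katzarkov \cite{BFK} on the dimension and
the spectrum of $D^b(C)$.

Weak generators are well understood. By a theorem of Faltings \cite{Fa}
(see also \cite{Se}), a vector bundle $E$ satisfies \eqref{eq:perp} for some
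non-zero bundle $N$ precisely when it is semistable. Thus weak generation is
decided by the Harder--Narasimhan type. It is also a closed condition in a
family of bundles, because for fixed $N$ the condition \eqref{eq:perp} is the
non-vanishing of a determinant, a generalised theta function.

For $g\leq 1$ the two notions coincide. For $g\geq 2$ they do not: de Jong
observed that $\cO_C\oplus L$, where $L$ is a line bundle of degree one without
sections, is a weak generator but not a classical one. Pirozhkov \cite{Pi},
who published this example, showed that certain sufficiently unstable bundles
are classical generators. He asked for a more precise criterion
\cite[\S3]{Pi}, and he asked whether classical generation is still a closed
condition in families \cite[\S4.2]{Pi}. The other closely related work is that
of Elagin and Lunts \cite{EL}, who classified the finitely generated thick
subcategories of $D^b(C)$ up to equivalence. From their point of view, a bundle
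fails to be a classical generator exactly when it is filtered by simple
bundles with no non-zero maps between non-isomorphic factors
(cf.\ Proposition~\ref{prop:criterion}).

Our main result is a positive answer to the question about families, in which
the curve and the characteristic are also allowed to vary. Given a perfect
complex $E$ on a family of schemes over a base $S$, put
\begin{equation}\label{eq:Gen}
  \Gen(E)=\{\,s\in S \mid E_s \text{ is a classical generator}\,\}.
\end{equation}
We prove that \emph{$\Gen(E)$ is closed for every family of smooth projective
curves over a noetherian base} (Theorem~\ref{thm:closed}).

This is not apparent from the description by filtrations, because a filtration
of one member of a family usually does not extend to its neighbours. Nor is
there a theta function to use: if $E$ is unstable, then \eqref{eq:perp} has no
non-zero coherent solution. However, by a theorem of Neeman \cite{Ne}, the
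failure of classical generation is detected by a \emph{quasi-coherent}
solution $N$. The vanishing \eqref{eq:perp} is then the invertibility of a map
between infinite dimensional vector spaces. Such a map has no determinant, and
its invertibility is not an open condition. What remains true is that a formal
power series of linear maps is invertible as soon as its constant term is. We
use this by lifting $N$ formally over a discrete valuation ring, completing,
and only then restricting to the generic fibre
(Proposition~\ref{prop:completion}). On a curve the lifting is unobstructed,
and the fibre of $N$ at a point shows that the result is not zero. Hence
$\Gen(E)$ is stable under specialisation, and the filtrations supply the
finiteness that is needed to conclude that it is closed.

If the underlying variety $X$ is kept fixed, then there is no obstruction to
lifting $N$ in any dimension. In that case we find that $\Gen(E)$ is always a
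countable union of closed subsets (Theorem~\ref{thm:countable}). This cannot be
improved beyond dimension one: there is a family of sheaves on a ruled surface
for which $\Gen(E)$ is an infinite union of translates of the theta divisor in
a Jacobian (Theorem~\ref{thm:surface}).

We then return to curves and describe how much is decided by slopes. Define the
\emph{width} of a bundle $H$ to be
\[
  w(H)=\mu_{\max}(H)-\mu_{\min}(H).
\]
For $g\geq2$, the bundles of a given Harder--Narasimhan type behave in one of
three ways, depending only on the width (Theorem~\ref{thm:trichotomy}). If
$w=0$, then none is a classical generator. If $0<w\leq g-1$, then the classical
generators form a non-empty proper closed subset. If $w>g-1$, then all are
classical generators. Note that no gap between consecutive slopes is required.
At the critical width $g-1$ the theta functions reappear: for types with two
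slopes, the locus of classical generators is exactly the generalised theta
divisor (Theorem~\ref{thm:theta}).

\section{Background on generators and bundles}
\label{sec:background}

This section fixes notation and collects the known results on which we rely.
These concern generators in general (\secref{sub:perp}), bundles on curves
(\secref{sub:bundles}) and the thick subcategories that they generate
(\secref{sub:thick}).

All schemes are noetherian and $k$ denotes an algebraically closed field of any
characteristic. A `curve' is smooth, projective and geometrically connected,
and a `bundle' is a locally free sheaf of finite rank. Pull-backs,
push-forwards and tensor products of complexes are derived. Points of schemes
need not be closed.

\subsection{Perpendicular objects}
\label{sub:perp}

For a separated scheme $Y$, let $D(Y)$ be the unbounded derived category of
quasi-coherent sheaves and $\Perf(Y)$ the subcategory of perfect complexes.
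When $Y$ is smooth over a field, $\Perf(Y)=D^b(Y)$. Given a set $\cS$ of
perfect complexes, let $\gen{\cS}$ be the smallest thick subcategory of
$\Perf(Y)$ containing it and let
\[
  \cS^\perp=\{\,N\in D(Y)\mid \RHom(E,N)=0 \text{ for all } E\in\cS\,\}.
\]
We call $E$ a \emph{classical generator} if $\gen{E}=\Perf(Y)$.

\begin{theorem}[{\cite{Ne}, \cite[Theorems 2.1.2 and 3.1.1]{BV}}]
\label{thm:Neeman}
The category $D(Y)$ is compactly generated and its compact objects are the
perfect complexes. Furthermore, $\gen{\cS}=\Perf(Y)$ if and only if
$\cS^\perp=0$.
\end{theorem}

Being compactly generated, $D(Y)$ has arbitrary products.

\begin{lemma}\label{lem:basechange}
Let $p\colon Y'\to Y$ be an affine morphism and $E\in\Perf(Y)$. If $E$ is a
classical generator, then so is $p^*E$. The converse holds if $Y$ is a scheme
over a field $K$ and $p$ is given by a field extension $K\subset K'$.
\end{lemma}

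\begin{proof}
If $N'$ is a non-zero object of $(p^*E)^\perp$, then $p_*N'$ lies in $E^\perp$
by adjunction, and it is non-zero because $p$ is affine. For a field extension,
we have $\RHom(p^*E,p^*N)=\RHom(E,N)\otimes_KK'$, so $p^*$ takes non-zero
objects of $E^\perp$ to non-zero objects of $(p^*E)^\perp$.
\end{proof}

Thus, in \eqref{eq:Gen}, the fibre $E_s$ may be taken over the residue field of
$s$ or over any extension of it.

\subsection{Bundles on curves}
\label{sub:bundles}

Let $C$ be a curve of genus $g$ over $k$. For non-zero bundles $Q$ and $P$, the
Riemann--Roch formula reads
\begin{equation}\label{eq:RR}
  \chi(Q,P)=\rk Q\,\rk P\,\bigl(\mu(P)-\mu(Q)-(g-1)\bigr),
\end{equation}
where $\chi=\dim\Hom-\dim\Ext^1$ and $\mu=\deg/\rk$. The \emph{type} of a
non-zero bundle $H$ is the sequence of ranks and degrees of its
Harder--Narasimhan factors. We write $H_+\subset H$ for the first factor and
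$H\to H_-$ for the last, so that
\[
  \mu_{\max}(H)=\mu(H_+),\qquad \mu_{\min}(H)=\mu(H_-).
\]
The width $w(H)$ is the difference of these slopes and depends only on the
type. We shall need the following theorem of Hirschowitz \cite{Hi}; proofs may
be found in \cite{RT} and \cite{Ho}.

\begin{theorem}\label{thm:Hirschowitz}
Let $g\geq2$ and let $(Q,P)$ be a general pair of stable bundles of given ranks
and degrees. If $\chi(Q,P)\leq0$, then $\Hom(Q,P)=0$.
\end{theorem}

\subsection{Thick subcategories}
\label{sub:thick}

Every $E\in D^b(C)$ is the direct sum of its shifted cohomology sheaves. Hence
$E$ generates the same thick subcategory as the coherent sheaf
\[
  H(E)=\bigoplus\nolimits_i\cH^i(E).
\]
Let $\cW(E)$ be the category of those coherent sheaves which lie in $\gen{E}$.
The cone of a map $f$ of sheaves is the sum of $(\ker f)[1]$ and
$\operatorname{coker}f$, so $\cW(E)$ is closed under kernels, cokernels and
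images, as well as extensions and direct summands.

The next lemma is proved in \cite[\S3]{Pi} in characteristic zero.

\begin{lemma}\label{lem:torsion+bundle}
If $\cW(E)$ contains a non-zero torsion sheaf and a non-zero bundle $F$, then
$E$ is a classical generator.
\end{lemma}

\begin{proof}
Take a non-zero summand of the torsion sheaf supported at a single point $x$.
The kernel of multiplication by a local parameter is a non-zero sum of copies
of the skyscraper $\cO_x$, so $\cO_x\in\cW(E)$. Let $N\in E^\perp$. Since
$\RHom(\cO_x,N)=0$, the natural map $N\to N(x)$ is an isomorphism. Passing to
the direct limit of the $N(nx)$ gives $N\cong j_*j^*N$, where $j$ is the
inclusion of the affine curve $U=C\setminus\{x\}$. Therefore
\[
  \mathrm{R}\Gamma(U,F^\vee\otimes N)=\RHom(F,N)=0.
\]
So $j^*N=0$ and hence $N=0$.
\end{proof}

\begin{definition}
A \emph{semibrick} is a set $\cB$ of bundles such that $\Hom(B,B)=k$ and
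$\Hom(B,B')=0$ for all distinct $B,B'\in\cB$. A coherent sheaf is
\emph{filtered by} $\cB$ if it has a finite filtration whose factors are
isomorphic to members of $\cB$.
\end{definition}

By a lemma of Ringel \cite[1.2]{Ri}, the sheaves filtered by a given semibrick
are closed under kernels, cokernels and extensions. The complexes with such
cohomology sheaves therefore form a thick subcategory, which contains no
non-zero torsion sheaf. In particular,
\begin{equation}\label{eq:semibrick}
  \gen{\cB}\neq D^b(C)
\end{equation}
for every semibrick $\cB$, finite or not. This is the mechanism of de Jong's
example. That it is the only one is essentially due to Elagin and Lunts
\cite{EL}; we include the short argument.

\begin{proposition}\label{prop:criterion}
An object $E\in D^b(C)$ fails to be a classical generator if and only if $H(E)$
is either a torsion sheaf or a bundle filtered by a semibrick.
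\end{proposition}

\begin{proof}
Complexes with torsion cohomology form a proper thick subcategory. Together
with \eqref{eq:semibrick}, this shows that the condition is sufficient.

Conversely, suppose that $E$ is not a classical generator and $H(E)$ is not
torsion. Every coherent sheaf is the sum of a torsion sheaf and a bundle, so
all objects of $\cW(E)$ are bundles, by Lemma~\ref{lem:torsion+bundle}. Thus
the rank is an additive function on the abelian category $\cW(E)$ which is
positive on non-zero objects. Hence every object has finite length, and by
Schur's lemma the simple objects, taken up to isomorphism, form a semibrick.
\end{proof}

\section{Deformation of perpendicular objects}
\label{sec:deformation}

In this section, we show that an object perpendicular to the special fibre of a
one-parameter family gives rise to one perpendicular to the generic fibre. The
general construction is in \secref{sub:completion}. Its hypothesis is verified
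for families of curves in \secref{sub:lift-curves} and for constant families in
\secref{sub:lift-constant}.

Throughout, $R$ is a complete discrete valuation ring with uniformiser $t$ and
algebraically closed residue field $K$, and $\cX$ is a flat separated
$R$-scheme of finite type. We write $i\colon X_0\to\cX$ and
$j\colon X_\eta\to\cX$ for the inclusions of the special and generic fibres.
For $E\in\Perf(\cX)$, we put $E_0=i^*E$ and $E_\eta=j^*E$.

\subsection{Completion}
\label{sub:completion}

\begin{definition}\label{def:lift}
A \emph{formal lift} of $N\in D(X_0)$ is a tower
\[
  \cdots\to N_3\to N_2\to N_1=i_*N
\]
in $D(\cX)$ in which the cone of every map is isomorphic to $i_*N[1]$. The lift
is \emph{non-degenerate} if, for some $P\in\Perf(\cX)$, the $R$-module
$\varprojlim\Hom(P,N_n)$ contains an element which is not annihilated by any
power of $t$.
\end{definition}

\begin{proposition}\label{prop:completion}
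Let $E\in\Perf(\cX)$. If some $N\in E_0^\perp$ has a non-degenerate formal
lift, then $E_\eta$ is not a classical generator.
\end{proposition}

\begin{proof}
Let $\widehat N$ be the homotopy limit of the tower in $D(\cX)$, defined by the
triangle
\[
  \widehat N\longrightarrow\prod_nN_n
  \xrightarrow{\ 1-\text{shift}\ }\prod_nN_n\longrightarrow\widehat N[1].
\]
For any object $P$ and any integer $m$, there is an exact sequence of
$R$-modules
\begin{multline}\label{eq:Milnor}
  0\to{\varprojlim}^1\Hom(P,N_n[m-1])\to\Hom(P,\widehat N[m])\\
  \to\varprojlim\Hom(P,N_n[m])\to0.
\end{multline}
If $P$ is perfect, and so compact, then we also have
\begin{equation}\label{eq:localise}
\begin{split}
  \Hom(j^*P,j^*\widehat N[m])
  &=\Hom\bigl(P,\widehat N[m]\otimes_RR[t^{-1}]\bigr)\\
  &=\Hom(P,\widehat N[m])\otimes_RR[t^{-1}].
\end{split}
\end{equation}

First take $P=E$. By adjunction $\RHom(E,i_*N)=\RHom(E_0,N)=0$, and so
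$\RHom(E,N_n)=0$ for all $n$, by induction. Then \eqref{eq:Milnor} and
\eqref{eq:localise} show that $j^*\widehat N\in E_\eta^\perp$.

Next take $P$ as in Definition~\ref{def:lift}. By \eqref{eq:Milnor}, the module
$\Hom(P,\widehat N)$ contains an element which is not annihilated by any power
of $t$. Hence $j^*\widehat N\neq0$, by \eqref{eq:localise}, and the result
follows from Theorem~\ref{thm:Neeman}.
\end{proof}

\subsection{Lifting on curves}
\label{sub:lift-curves}

On a curve, the perpendicular object may be chosen to be a sheaf of a
convenient kind. The following statement should be compared with Faltings'
criterion, in which $N$ is required to be coherent.

\begin{lemma}\label{lem:sheafN}
Let $C$ be a curve over $K$ and $H$ a non-zero bundle which is not a classical
generator. Then $H^\perp$ contains a non-zero quasi-coherent sheaf $N$. Any
such $N$ has the following properties:
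\begin{enumerate}
\item[(a)] $N$ is torsion-free;
\item[(b)] $\Ext^2_{\cO_C}(N,N)=0$;
\item[(c)] $\Ext^1_{\cO_C}(\cO_x,N)\neq0$ for every closed point $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Neeman}, there is a non-zero complex $M\in H^\perp$. Since
$C$ is covered by two affine open sets, there are exact sequences
\[
  0\to\Ext^1(H,\cH^{m-1}(M))\to\Hom(H,M[m])\to\Hom(H,\cH^m(M))\to0.
\]
Thus we may take $N$ to be any non-zero cohomology sheaf of $M$.

If $N$ had torsion, then it would contain a skyscraper sheaf and so receive a
non-zero map from $H$. This proves (a). It follows that $N$ embeds in its sheaf
of rational sections, and the quotient is a direct sum, over the closed points
$x$, of skyscrapers with divisible stalks. Both of these sheaves are injective
$\cO_C$-modules, which proves (b).

Finally, $\Hom(\cO_x,N)=0$ by (a). If (c) failed, then $N$ would be
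perpendicular to $H\oplus\cO_x$, contrary to Lemma~\ref{lem:torsion+bundle}.
\end{proof}

\begin{proposition}\label{prop:dvr-curves}
Suppose that $\cX$ is a smooth projective family of curves over $R$ and let
$E\in\Perf(\cX)$. If $E_\eta$ is a classical generator, then so is $E_0$.
\end{proposition}

\begin{proof}
Suppose that $E_0$ is not a classical generator. If $H(E_0)$ is torsion, then
the support of $E$ is a proper closed subset of the irreducible scheme $\cX$.
So $E_\eta$ also has torsion cohomology and is not a classical generator.
Otherwise $H(E_0)$ is a non-zero bundle, by Proposition~\ref{prop:criterion},
and we may choose a sheaf $N\in E_0^\perp$ as in Lemma~\ref{lem:sheafN}. By
Proposition~\ref{prop:completion}, it is enough to find a non-degenerate formal
lift of $N$.

Let $\cX_n=\cX\otimes_RR/t^n$, so that $\cX_1=X_0$. Starting from $N_1=N$, we
construct quasi-coherent sheaves $N_n$ on $\cX_n$ which are flat over $R/t^n$
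and satisfy $N_{n+1}/t^nN_{n+1}=N_n$. The obstruction theory for this problem
needs no finiteness assumption on the sheaf \cite[IV.3.1]{Il}. Given $N_n$, the
obstruction to the existence of $N_{n+1}$ lies in
\[
  \Ext^2_{\cO_{\cX_n}}(N_n,N)=\Ext^2_{\cO_{X_0}}(N,N),
\]
where the equality holds by flatness. This group vanishes by
Lemma~\ref{lem:sheafN}(b). We obtain exact sequences
\begin{equation}\label{eq:Nn}
  0\to N\to N_{n+1}\to N_n\to0,
\end{equation}
such that multiplication by $t^n$ on $N_{n+1}$ is the composite of the
projection $N_{n+1}\to N$ and the inclusion in \eqref{eq:Nn}. Note that
$N_{n+1}$ is quasi-coherent, as it is an extension of quasi-coherent sheaves.
Regarded as sheaves on $\cX$, the $N_n$ are a formal lift of $N$.

Now choose a closed point $x\in X_0$. By Hensel's lemma it lies on a section of
$\cX\to\Spec R$, whose image is an affine Cartier divisor $D$. By adjunction,
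\[
  \Ext^m_{\cX}(\cO_D,N)=\Ext^m_{X_0}(\cO_x,N).
\]
By Lemma~\ref{lem:sheafN}(a,c), this is non-zero for $m=1$ and zero for all
other $m$. Put $V_n=\Ext^1_{\cX}(\cO_D,N_n)$. By induction, \eqref{eq:Nn} shows
that $\Ext^m_{\cX}(\cO_D,N_n)=0$ for $m\neq1$ and yields exact sequences
\[
  0\to V_1\to V_{n+1}\to V_n\to0.
\]
Hence a non-zero $v_1\in V_1$ extends to an element $v=(v_n)$ of
$\varprojlim V_n$. For every $n$, the element $t^nv_{n+1}$ is the image of
$v_1$ under the injection $V_1\to V_{n+1}$, so $t^nv\neq0$. Thus the lift is
non-degenerate, with $P=\cO_D[-1]$.
\end{proof}

\subsection{Lifting in a constant family}
\label{sub:lift-constant}

\begin{proposition}\label{prop:dvr-constant}
Suppose that $R=K[[t]]$ and $\cX=X_0\times_K\Spec R$, and let $E\in\Perf(\cX)$.
If $E_\eta$ is a classical generator, then so is $E_0$.
\end{proposition}

\begin{proof}
We show that every non-zero $N\in D(X_0)$ has a non-degenerate formal lift. Let
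$q\colon\cX\to X_0$ be the projection. The objects $N_n=q^*N\otimes_RR/t^n$ are
a formal lift of $N$. As $D(X_0)$ is compactly generated, there is a perfect
complex $P_0$ for which $V=\Hom(P_0,N)$ is non-zero. Then
\[
  \Hom(q^*P_0,N_n)=\Hom(P_0,N\otimes_KR/t^n)=V\otimes_KR/t^n.
\]
The inverse limit is $V[[t]]$, which is non-zero and torsion-free. The result
now follows from Theorem~\ref{thm:Neeman} and
Proposition~\ref{prop:completion}.
\end{proof}

\begin{remark}\label{rem:F2}
The conclusion can fail for a non-constant smooth projective family of
surfaces. Let $\PP^1\times\PP^1$ degenerate to the Hirzebruch surface
$\mathbb F_2$ and take $E=\bigoplus_{m=0}^8\omega^{m}$, where $\omega$ is the
relative canonical bundle. On the generic fibre, $E$ is the restriction of
Beilinson's generator under the anticanonical embedding in $\PP^8$, so it is a
classical generator by Lemma~\ref{lem:basechange}. On the special fibre,
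$\omega$ is trivial along the $(-2)$-curve $\Gamma$, so
$\cO_\Gamma(-1)\in E_0^\perp$.
\end{remark}

\section{The locus of classical generators}
\label{sec:locus}

We now pass from discrete valuation rings to general bases. The main theorem,
for curves, is proved in \secref{sub:closed}. In \secref{sub:countable} we give
the weaker statement which holds in every dimension, and in
\secref{sub:surface} we show by example that it is the best possible.

\subsection{Families of curves}
\label{sub:closed}

\begin{theorem}\label{thm:closed}
Let $\cC\to S$ be a smooth projective family of curves over a noetherian scheme
and let $E$ be a perfect complex on $\cC$. Then $\Gen(E)$ is a closed subset
of $S$.
\end{theorem}

\begin{proof}
Any specialisation of points of $S$ is realised by a morphism $\Spec R\to S$,
where $R$ is a discrete valuation ring, and after extending $R$ we may suppose
that it is complete with algebraically closed residue field. Hence $\Gen(E)$ is
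stable under specialisation, by Proposition~\ref{prop:dvr-curves} and
Lemma~\ref{lem:basechange}.

We claim that, if $s\notin\Gen(E)$, then some non-empty open subset of
$\overline{\{s\}}$ is disjoint from $\Gen(E)$. To see this, we may assume that
$S=\Spec A$ is integral with generic point $s$. Let $\Omega$ be an algebraic
closure of the fraction field of $A$. By Proposition~\ref{prop:criterion}, the
sheaf $H(E_\Omega)$ is either torsion or filtered by a finite semibrick
$\{B_1,\dots,B_m\}$.

The field $\Omega$ is the union of its finitely generated $A$-subalgebras $A'$.
In the second case, we choose $A'$ large enough that the bundles $B_a$, the
filtration and the identifications of its factors are all defined over $A'$; in
the first case, we take $A'=A$. After inverting a non-zero element of $A'$, we
may assume that the cohomology sheaves of $E_{A'}$ are flat over $A'$, so that
their formation commutes with base change. We may also assume, in the first
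case, that they are torsion on every fibre and, in the second case, that
$\dim\Hom(B_a,B_b)=\delta_{ab}$ on every fibre. By
Proposition~\ref{prop:criterion} again, no geometric fibre of $E_{A'}$ is a
classical generator. The image of $\Spec A'\to S$ contains a non-empty open
set, by Chevalley's theorem, and this proves the claim.

Now let $Z$ be the closure of $\Gen(E)$ and let $s$ be the generic point of an
irreducible component of $Z$. Since $\Gen(E)$ meets every non-empty open subset
of this component, the claim shows that $s\in\Gen(E)$. By stability under
specialisation, the whole component lies in $\Gen(E)$. Thus $\Gen(E)=Z$.
\end{proof}

In particular, a classical generator on a curve over a number field remains one
at every prime of good reduction, whichever perfect extension is chosen. The
theorem also shows that being filtered by a semibrick is an open condition on
bundles, and it gives a criterion for generation in which filtrations do not
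appear. Say that a bundle $H$ \emph{degenerates} to $H_0$ if there is a family
of bundles, over an irreducible variety, with general member isomorphic to $H$
and some member isomorphic to $H_0$.

\begin{corollary}\label{cor:degenerate}
A non-zero bundle $H$ on a curve over $k$ is a classical generator if and only
if it does not degenerate to any bundle whose endomorphism algebra is
semisimple.
\end{corollary}

\begin{proof}
By the Krull--Schmidt theorem, a bundle has a semisimple endomorphism algebra
if and only if it is a direct sum of copies of members of a semibrick. Such a
bundle is not a classical generator, by \eqref{eq:semibrick}, and then neither
is any bundle which degenerates to it, by Theorem~\ref{thm:closed}. Conversely,
if $H$ is not a classical generator, then it is filtered by a semibrick, and it
degenerates to the associated graded bundle.
\end{proof}

\subsection{Varieties of arbitrary dimension}
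\label{sub:countable}

\begin{theorem}\label{thm:countable}
Let $X$ and $S$ be separated schemes of finite type over $k$ and let $E$ be a
perfect complex on $X\times S$. Then $\Gen(E)$ is stable under specialisation
and is a countable union of closed subsets of $S$.
\end{theorem}

\begin{proof}
Realise a specialisation by a morphism $\Spec R\to S$, as in the proof of
Theorem~\ref{thm:closed}. Since $k$ is perfect, Cohen's structure theorem gives
an isomorphism of $k$-algebras $R\cong K[[t]]$. Thus the first assertion
follows from Proposition~\ref{prop:dvr-constant} and
Lemma~\ref{lem:basechange}.

For the second, note that $X$, $S$ and $E$ are obtained by base change from
data $X'$, $S'$ and $E'$ over a countable algebraically closed subfield of $k$.
By Lemma~\ref{lem:basechange}, $\Gen(E)$ is the inverse image of $\Gen(E')$.
The latter is the union of the closures of its points, by the first assertion,
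and $S'$ has only countably many points.
\end{proof}

\subsection{An example on a ruled surface}
\label{sub:surface}

Let $C$ be a curve of genus $g\geq2$ and let $L\in\Pic^0(C)$ have infinite
order. Such an $L$ exists, for instance, when $k=\mathbb C$. Consider the ruled
surface
\[
  \pi\colon X=\PP(\cO_C\oplus L)\to C
\]
and let $\iota\colon\Sigma\to X$ be the inclusion of the union of the two
disjoint sections given by the splitting. Let $G$ be a coherent sheaf on
$\Sigma$ which is a classical generator; by Lemma~\ref{lem:torsion+bundle}, the
sum of $\cO_\Sigma$ and one skyscraper on each component will do. For
$M\in\Pic^{g-1}(C)$, define
\[
  E_M=\iota_*G\oplus\cO_X\oplus\pi^*M.
\]
A Poincar\'e bundle makes these sheaves into a family $E$ over $\Pic^{g-1}(C)$.
For $n\in\ZZ$, let
\[
  \Theta_n=\{\,M\mid H^0(C,M\otimes L^n)\neq0\,\}.
\]
These are translates of the theta divisor. They are pairwise distinct, because
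the theta divisor is preserved by no non-trivial translation.

\begin{theorem}\label{thm:surface}
For this family, $\Gen(E)=\bigcup_{n\in\ZZ}\Theta_n$. In particular, $\Gen(E)$
is Zariski dense but does not contain the generic point, so it is neither
closed nor constructible.
\end{theorem}

\begin{proof}
After extending $k$, it is enough to consider a closed point $M$. Let
$u\colon U\to X$ be the complement of $\Sigma$ and $p\colon U\to C$ the
projection. Then $p$ is affine and faithfully flat, with
\[
  p_*\cO_U\cong\bigoplus_{n\in\ZZ}L^n
  \qquad\text{and}\qquad p^*L\cong\cO_U.
\]
For $N\in D(X)$, duality for the Cartier divisor $\Sigma$ gives
\[
  \RHom(\iota_*G,N)=\RHom\bigl(G,\iota^*N(\Sigma)[-1]\bigr).
\]
If this vanishes, then $\iota^*N=0$. So $N\to N(\Sigma)$ is an isomorphism and
hence $N\cong u_*u^*N$. Conversely, every object of the form $u_*N'$ is
perpendicular to $\iota_*G$. Therefore $E_M$ is a classical generator on $X$ if
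and only if $\cO_U\oplus p^*M$ is one on $U$.

Suppose that $M\in\Theta_n$. A non-zero section of $M\otimes L^n$ has a torsion
cokernel of length $g-1>0$, so $\cO_C\oplus(M\otimes L^n)$ is a classical
generator on $C$, by Lemma~\ref{lem:torsion+bundle}. Its pull-back
$\cO_U\oplus p^*M$ is then a classical generator, by
Lemma~\ref{lem:basechange}.

Suppose instead that $M$ lies on no $\Theta_n$. Then
\[
  \cB=\{\,L^n\mid n\in\ZZ\,\}\cup\{\,M\otimes L^n\mid n\in\ZZ\,\}
\]
is a semibrick. Indeed, there are no non-zero maps between distinct members of
the same degree, because $L$ has infinite order. There are none from the first
set to the second by assumption, and none from the second to the first for
reasons of degree. By \eqref{eq:semibrick} and Theorem~\ref{thm:Neeman}, there
is a non-zero $N\in\cB^\perp$. For $F=\cO_C$ or $F=M$, we find that
\[
  \RHom(p^*F,p^*N)=\bigoplus_{n\in\ZZ}\RHom(F\otimes L^{-n},N)=0.
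\]
Since $p^*N\neq0$, the bundle $\cO_U\oplus p^*M$ is not a classical generator.
\end{proof}

\begin{remark}
Each of the conditions which make $\cB$ a semibrick is open, but there are
infinitely many of them. In the proof of Theorem~\ref{thm:closed}, by contrast,
the number of members of the semibrick is bounded by the rank of $H(E_\Omega)$.
\end{remark}

\section{Slopes and theta divisors}
\label{sec:slopes}

In this last section, $C$ is a curve of genus $g$ over $k$ and we ask what the
type of a bundle $H$ says about generation. By \secref{sub:thick}, this covers
all objects of $D^b(C)$ with locally free cohomology, while for the others the
answer is given by Proposition~\ref{prop:criterion}. We treat large width in
\secref{sub:width} and the critical width in \secref{sub:theta}. In
\secref{sub:Farey} we construct classical generators of arbitrarily small
positive width, and in \secref{sub:conclusion} we assemble the results.

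\subsection{A bound on the width}
\label{sub:width}

\begin{lemma}\label{lem:nomaps}
Let $B$ and $B'$ be members of a semibrick, possibly equal. Let $Q$ be a
non-zero quotient bundle of $B$ and $P$ a non-zero subsheaf of $B'$. If
$\mu(Q)\neq\mu(P)$, then $\Hom(Q,P)=0$.
\end{lemma}

\begin{proof}
A non-zero map would give a non-zero composite $B\to Q\to P\to B'$, which must
be an isomorphism. But then $Q\cong B\cong B'=P$.
\end{proof}

\begin{proposition}\label{prop:width}
Every bundle $H$ with $w(H)>\max(g-1,0)$ is a classical generator.
\end{proposition}

\begin{proof}
Suppose that $H$ is not a classical generator, so that it is filtered by a
semibrick. Let $\lambda_+$ be the largest value of $\mu_{\max}(B)$ and
$\lambda_-$ the smallest value of $\mu_{\min}(B)$, as $B$ runs over the
factors. Then
\begin{equation}\label{eq:lambda1}
  \lambda_-\leq\mu_{\min}(H)\leq\mu_{\max}(H)\leq\lambda_+.
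\end{equation}
Some factor has a quotient bundle $Q$ of slope $\lambda_-$ and some factor has
a subbundle $P$ of slope $\lambda_+$. If $\lambda_-\neq\lambda_+$, then
$\Hom(Q,P)=0$ by Lemma~\ref{lem:nomaps}, so $\chi(Q,P)\leq0$. In either case,
\eqref{eq:RR} gives
\begin{equation}\label{eq:lambda2}
  \lambda_+-\lambda_-\leq\max(g-1,0).
\end{equation}
Together, \eqref{eq:lambda1} and \eqref{eq:lambda2} contradict the hypothesis.
\end{proof}

For $g\leq1$, this recovers the fact that weak and classical generators
coincide \cite[\S4.1]{Pi}. From now on we assume that $g\geq2$.

\subsection{The critical width}
\label{sub:theta}

When $w(H)=g-1$, we have $\chi(H_-,H_+)=0$. In a family of bundles of such a
type, the condition $\Hom(H_-,H_+)\neq0$ is therefore the vanishing of a
generalised theta function.

\begin{theorem}\label{thm:theta}
Let $H$ be a bundle with $w(H)=g-1$. If $\Hom(H_-,H_+)\neq0$, then $H$ is a
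classical generator. The converse holds if $H$ has only two Harder--Narasimhan
factors.
\end{theorem}

\begin{proof}
Suppose that $H$ is filtered by a semibrick, with successive factors
$B_1,\dots,B_m$. By \eqref{eq:lambda1} and \eqref{eq:lambda2}, we must have
$\lambda_\pm=\mu(H_\pm)$. The induced filtration of $H_+$ has factors
$P_a\subset B_a$, and the induced filtration of $H_-$ has factors $Q_a$ which
are quotients of the $B_a$. Hence
\[
  \deg P_a\leq\lambda_+\rk P_a,\qquad \deg Q_a\geq\lambda_-\rk Q_a,
\]
and the second inequality is strict if $Q_a$ has torsion. Summing over $a$, we
see that all these inequalities are equalities. So the non-zero $P_a$ and $Q_b$
are bundles of slopes $\lambda_+$ and $\lambda_-$, respectively. By
Lemma~\ref{lem:nomaps}, $\Hom(Q_b,P_a)=0$ for all $a$ and $b$, and therefore
$\Hom(H_-,H_+)=0$. In view of Proposition~\ref{prop:criterion}, this proves the
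first statement.

Now suppose that $H$ is an extension of $H_-$ by $H_+$ and that
$\Hom(H_-,H_+)=0$. As the Euler characteristic is zero, $\RHom(H_-,H_+)=0$.
Given an exact sequence $0\to Q'\to H_-\to Q''\to0$ of bundles of equal slope,
we have $\Hom(Q'',H_+)=0$ and $\chi(Q'',H_+)=0$. Thus $\RHom(Q'',H_+)=0$ and so
also $\RHom(Q',H_+)=0$. The same argument applies in the second variable,
starting with the subbundle. By induction, there is no non-zero map from a
stable factor of $H_-$ to a stable factor of $H_+$. There is none in the other
direction, by comparison of slopes. Hence the stable factors of $H_+$ and
$H_-$, taken up to isomorphism, form a semibrick which filters $H$.
\end{proof}

\subsection{Generators of small width}
\label{sub:Farey}

To find classical generators of every unstable type, we build one stable bundle
of each slope, by following the Farey subdivision of the rational numbers.

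Write all fractions in lowest terms with non-negative denominator, including
$\infty=1/0$. Two fractions $a/b<c/d$ are \emph{neighbours} if $bc-ad=1$. Every
rational number $\rho$ has \emph{parents} $\rho^-<\rho<\rho^+$, which are
neighbours whose numerators and denominators add up to those of $\rho$. Each
parent is also a neighbour of $\rho$. For an integer $n$, the parents are $n-1$
and $\infty$. Otherwise, both parents are finite and have smaller denominator
than $\rho$. We use the following elementary facts about neighbours
$\alpha<\beta$.
\begin{enumerate}
\item[(F1)] If $\alpha<\rho<\beta$, then the denominator of $\rho$ is at least
the sum of those of $\alpha$ and $\beta$, and $\alpha\leq\rho^-<\rho^+\leq\beta$.
\item[(F2)] If $\beta$ is finite, then one of $\alpha$ and $\beta$ is a parent
of the other.
\end{enumerate}

Fix a closed point $x\in C$. Put $F_\infty=\cO_x$ and $F_n=\cO_C(nx)$ for
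$n\in\ZZ$. For non-integral $\rho$, define $F_\rho$ by induction on the
denominator, as a non-split extension
\begin{equation}\label{eq:Farey}
  0\to F_{\rho^-}\to F_\rho\to F_{\rho^+}\to0.
\end{equation}
Such an extension exists because $\chi(F_{\rho^+},F_{\rho^-})<0$, by
\eqref{eq:RR}. There is also an evident sequence \eqref{eq:Farey} when $\rho$
is an integer. The rank and degree of $F_\rho$ are the denominator and
numerator of $\rho$. The first part of the next lemma is a standard argument
(cf.\ \cite{Ra}).

\begin{lemma}\label{lem:Farey}
\begin{enumerate}
\item[(a)] For every rational $\rho$, the bundle $F_\rho$ is stable.
\item[(b)] If $\alpha<\beta$ are neighbours and $\alpha<\rho<\beta$, then
$F_\rho$ has a filtration whose factors are copies of $F_\alpha$ and $F_\beta$,
both of which occur.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), it is enough to prove semistability, since the rank and degree are
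coprime. We may assume that $\rho$ is not an integer and, by induction, that
$F_{\rho^\pm}$ are stable. Suppose that $F'\subset F_\rho$ is a semistable
subbundle with $\mu(F')>\rho$. Its rank is less than the denominator of $\rho$,
so $\mu(F')\geq\rho^+$ by (F1). It is not contained in $F_{\rho^-}$, so the map
$F'\to F_{\rho^+}$ is non-zero. By stability of $F_{\rho^+}$, this map is
surjective and $\mu(F')=\rho^+$. Its kernel, if non-zero, would be a subsheaf
of $F_{\rho^-}$ of slope $\rho^+$, which is impossible. Thus $F'$ splits
\eqref{eq:Farey}, a contradiction.

For (b), the vector of rank and degree of $F_\rho$ is a combination of those of
$F_\alpha$ and $F_\beta$ with uniquely determined positive integer
coefficients. The claim follows from \eqref{eq:Farey} and (F1), by induction on
the sum of these coefficients.
\end{proof}

\begin{proposition}\label{prop:twoslopes}
For any rational numbers $\sigma<\tau$, the bundle $F_\sigma\oplus F_\tau$ is a
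classical generator.
\end{proposition}

\begin{proof}
Let $\cW=\cW(F_\sigma\oplus F_\tau)$. Among the fractions of smallest
denominator in the interval $[\sigma,\tau]$, let $\rho$ be the least.

We first show that $F_\rho\in\cW$. If $\sigma\leq\nu<\rho$, then $\nu$ has
larger denominator than $\rho$, so $\nu^+\leq\rho$ by (F1). Iterating the
surjections in \eqref{eq:Farey}, we obtain a surjection $F_\sigma\to F_\rho$.
If $\rho<\nu\leq\tau$, then $\rho\leq\nu^-$, by (F1) applied to the neighbours
$\nu^-<\nu$. Iterating the injections in \eqref{eq:Farey}, we obtain an
injection $F_\rho\to F_\tau$. Both iterations terminate, because they run
through distinct fractions of bounded denominator in $[\sigma,\tau]$. Thus
$F_\rho$ is the image of a map $F_\sigma\to F_\tau$, as required.

We next show that $\cW$ contains $F_{\rho^-}$ or $F_{\rho^+}$. The choice of
$\rho$ implies that $\rho^-<\sigma$ and $\tau<\rho^+$. Suppose that
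$\sigma<\rho$. By Lemma~\ref{lem:Farey}(b), $F_\sigma$ is filtered by copies of
$F_{\rho^-}$ and $F_\rho$. As long as the top factor is $F_\rho$, we can remove
it by taking a kernel, without leaving $\cW$. So we reach an object $A\in\cW$
which has $F_{\rho^-}$ as a quotient. Then $F_{\rho^-}$ is the image of the
composite $A\to F_{\rho^-}\to F_\rho$ and hence lies in $\cW$. If instead
$\sigma=\rho$, then $F_\tau$ is filtered by copies of $F_\rho$ and
$F_{\rho^+}$. Removing bottom factors by taking cokernels, we reach an object
$A\in\cW$ which contains $F_{\rho^+}$. Then $F_{\rho^+}$ is the image of
$F_\rho\to F_{\rho^+}\to A$ and hence lies in $\cW$.

In either case $\cW$ contains two, and so all three, of the terms of
\eqref{eq:Farey}. If $\rho$ is not an integer, then by (F2) the same is true
with $\rho$ replaced by one of its parents. This lowers the denominator, so
eventually it is true for an integer. Therefore $\cO_x\in\cW$, and
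Lemma~\ref{lem:torsion+bundle} completes the proof.
\end{proof}

\subsection{Conclusions about Harder--Narasimhan types}
\label{sub:conclusion}

\begin{theorem}\label{thm:trichotomy}
Let $g\geq2$. Fix a type $(r_1,d_1),\dots,(r_m,d_m)$, with slopes
$\mu_1>\dots>\mu_m$, and let $w=\mu_1-\mu_m$.
\begin{enumerate}
\item[(a)] If $w=0$, then no bundle of this type is a classical generator.
\item[(b)] If $0<w\leq g-1$, then the classical generators form a non-empty
proper closed subset of the stack of bundles of this type.
\item[(c)] If $w>g-1$, then every bundle of this type is a classical generator.
\end{enumerate}
\end{theorem}

\begin{proof}
The stable factors of a semistable bundle form a semibrick, which gives the
known statement (a). Part (c) is Proposition~\ref{prop:width}.

In case (b), the subset is closed by Theorem~\ref{thm:closed}. Let
$n_a=\gcd(r_a,d_a)$. By Lemma~\ref{lem:Farey}(a), the bundle
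$\bigoplus_aF_{\mu_a}^{\oplus n_a}$ has the given type. Since $m\geq2$, it is a
classical generator, by Proposition~\ref{prop:twoslopes}.

On the other hand, let $(B_1,\dots,B_m)$ be a general tuple of stable bundles,
with $B_a$ of rank $r_a$ and degree $d_a$. Since $w\leq g-1$, we have
$\chi(B_a,B_b)\leq0$ for all $a$ and $b$, by \eqref{eq:RR}. By
Theorem~\ref{thm:Hirschowitz}, the $B_a$ form a semibrick. Their direct sum has
the given type and, by \eqref{eq:semibrick}, is not a classical generator.
\end{proof}

Thus the bound in Proposition~\ref{prop:width} is sharp for every type. Since
the stack of bundles of a given type is irreducible, part (b) also shows that
de Jong's example is typical: the general bundle of any type with
$0<w\leq g-1$ is a weak generator which is not classical.

\begin{thebibliography}{BFK}

\bibitem[BFK]{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov,
\emph{Orlov spectra: bounds and gaps},
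Invent. Math. \textbf{189} (2012), 359--430.

\bibitem[BV]{BV}
A.~Bondal and M.~Van den Bergh,
\emph{Generators and representability of functors in commutative and
noncommutative geometry},
Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[EL]{EL}
A.~Elagin and V.~A.~Lunts,
\emph{Thick subcategories on curves},
Adv. Math. \textbf{378} (2021), 107525.

\bibitem[Fa]{Fa}
G.~Faltings,
\emph{Stable $G$-bundles and projective connections},
J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[Hi]{Hi}
A.~Hirschowitz,
\emph{Probl\`emes de Brill--Noether en rang sup\'erieur},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 153--156.

\bibitem[Ho]{Ho}
N.~Hoffmann,
\emph{Rationality and Poincar\'e families for vector bundles with extra
structure on a curve},
Int. Math. Res. Not. (2007), Art. ID rnm010.

\bibitem[Il]{Il}
L.~Illusie,
\emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. \textbf{239}, Springer, 1971.

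\bibitem[Ne]{Ne}
A.~Neeman,
\emph{The connection between the $K$-theory localization theorem of Thomason,
Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[Or]{Or}
D.~Orlov,
\emph{Remarks on generators and dimensions of triangulated categories},
Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[Pi]{Pi}
D.~Pirozhkov,
\emph{Generators vs.\ classical generators in derived categories of curves},
arXiv:2510.25558.

\bibitem[Ra]{Ra}
S.~Ramanan,
\emph{The moduli spaces of vector bundles over an algebraic curve},
Math. Ann. \textbf{200} (1973), 69--84.

\bibitem[Ri]{Ri}
C.~M.~Ringel,
\emph{Representations of $K$-species and bimodules},
J. Algebra \textbf{41} (1976), 269--302.

\bibitem[RT]{RT}
B.~Russo and M.~Teixidor i Bigas,
\emph{On a conjecture of Lange},
J. Algebraic Geom. \textbf{8} (1999), 483--496.

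\bibitem[Se]{Se}
C.~S.~Seshadri,
\emph{Vector bundles on curves},
in: Linear algebraic groups and their representations,
Contemp. Math. \textbf{153}, Amer. Math. Soc., 1993, 163--200.

\end{thebibliography}

\end{document}
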